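\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\ca}{\mathrm{C}_{\mathrm{alt}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\alt}{\operatorname{alt}}

\begin{document}

\title[Isometric embeddings via finite averages]
{Isometric embeddings in bounded cohomology via finite averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bucher, Burger, Frigerio, Iozzi,
Pagliantini and Pozzetti: if the edge groups of a finite graph of groups are
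amenable, then restriction from the bounded cohomology of its fundamental group
to that of the vertex groups has a linear isometric right inverse. In degree
$2$ the original proof depends on the double ergodicity of Poisson boundaries.
We replace this by a telescoping sum in the group ring. One formula then
defines the right inverse in all degrees, and the groups need not be countable.
\end{abstract}

\maketitle

\section{Introduction}

Since Gromov's work on the simplicial volume \cite{Gromov}, many applications of
bounded cohomology have depended on the seminorm that it carries. It is
therefore useful to know when classes on subgroups extend to the ambient group
with no increase in norm. This note is about the basic result of this kind,
which covers amalgamated products and HNN extensions over amenable subgroups.

We write $\hb^\bullet(\G)$ for the bounded cohomology of a discrete group $\G$
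with trivial real coefficients, and $\|\cdot\|_\infty$ for its seminorm. Given a
graph of groups with underlying connected graph $G$ and fundamental group $\G$,
let $\G_v$ be the group at the vertex $v\in V(G)$, and let
$\h(i_v)\colon\hb^n(\G)\to\hb^n(\G_v)$ be the restriction map. We prove the
following statement.

\begin{thmintro}\label{thm:graph}
Consider a graph of groups whose underlying graph $G$ is finite and whose edge
groups are amenable. For each $n\geq1$ there is a linear map
\[
\Theta\colon\bigoplus_{v\in V(G)}\hb^n(\G_v)\longrightarrow\hb^n(\G)
\]
such that every $\varphi=(\varphi_v)_{v\in V(G)}$ satisfies
\[
\h(i_v)(\Theta\varphi)=\varphi_v\quad\text{for all }v,
\qquad\qquad
\|\Theta\varphi\|_\infty=\max_{v}\|\varphi_v\|_\infty\, .
\]
Thus $\Theta$ is an isometric embedding, and it is right inverse to
$\bigoplus_v\h(i_v)$.
\end{thmintro}

For countable vertex groups this is the main theorem of Bucher, Burger,
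Frigerio, Iozzi, Pagliantini and Pozzetti \cite[Theorem~1]{BBFIPP}, who used it
to prove Gromov's Additivity Theorem. Developing an idea from
\cite[p.~54]{Gromov}, they extend a cochain by evaluating it at the barycenter
of a tuple in the Bass--Serre tree. This construction was later revisited in
\cite[Chapter~9]{Frigerio} and adapted to boundedly acyclic edge groups in
\cite[\S8]{LLM}; see also \cite{FPS} for hyperbolically embedded subgroups.

Two points of a tree have no preferred barycenter, so the construction gives no
bounded extension of $1$-cochains. As a result it does not descend to cohomology
in degree $2$. In \cite{BBFIPP} this degree has a separate proof. It uses the
pluriharmonic complex of Burger and Monod \cite{BM1}, its identification with a
complex of functions on the Poisson boundary, and the double ergodicity theorem
\cite{BM2,Kaimanovich}. In all degrees, the argument also relies on the theory
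of amenable actions and relatively injective resolutions \cite{Ivanov,Monod}.

\medskip
We keep the barycenter construction of \cite{BBFIPP} and dispense with these
other tools. The new point is the following observation. If $f$ is a bounded
invariant alternating $1$-cochain on a group, $q$ is a finitely supported
probability measure, and $\beta=(1+q+\dots+q^{N-1})/N$, then
\[
f(\beta,q\beta)=f(\beta,q\beta-\beta)=f\bigl(\beta,(q^N-1)/N\bigr)
\]
is at most $2\|f\|_\infty/N$ in absolute value. By repeating this step we adjust
the usual averaging over the edge groups so that it annihilates all invariant
alternating $1$-cochains. Nothing is then left to extend in degree $1$, and
degree $2$ is no longer special. The only results we quote are F{\o}lner's
criterion, the existence of the Bass--Serre tree, and the fact that alternating
cochains compute bounded cohomology.

The idea of getting rid of $1$-cochains is due to Burger and Monod
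\cite{BM1,BM2}, and our Lemma~\ref{lem:cesaro} is a finite substitute for the
consequence of double ergodicity that they use for this purpose. Averaging over
amenable stabilizers is standard \cite{Gromov,Ivanov,Monod}, and so are Ces\`aro
averages of convolution powers (see e.g.\ \cite{Willis}). What we have not seen
before is the use of such averages, with a different measure $q$ for each pair
of points, in place of a random walk and its boundary.

As a by-product we recover a fact that was an ingredient of the original proof,
where it is obtained from double ergodicity for countable groups
\cite[Proposition~2.3]{BBFIPP}. It is not used in our proof of
Theorem~\ref{thm:graph}.

\begin{corintro}\label{cor:section}
For any group $\La$, the projection from bounded $2$-cocycles onto $\hb^2(\La)$
has a linear isometric section.
\end{corintro}

\section{Averages in bounded cohomology}\label{sec:averages}

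Let $\La$ be a group and $X$ a $\La$-set. We denote by $\ca^n(X)$ the space of
bounded alternating functions $X^{n+1}\to\RR$, with the supremum norm and the
differential
\[
df(x_0,\dots,x_{n+1})=\sum_{i=0}^{n+1}(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_{n+1})\, .
\]
Antisymmetrization is a projection $\alt$ from all bounded cochains onto the
alternating ones, and it commutes with $d$ and with $\La$. The cohomology of the
complex of invariants $\ca^\bullet(\La)^\La$, with its quotient seminorm, is
$\hb^\bullet(\La)$ \cite[Proposition~4.26]{Frigerio}. For $x\in X$ we write
$o_x\colon\La\to X$ for the orbit map $g\mapsto gx$.

Let $\RR[X]$ be the real vector space with basis $X$, with the $\ell^1$-norm,
and let $\Prob(X)\subseteq\RR[X]$ be the set of finitely supported probability
measures. Every cochain is extended multilinearly to $\RR[X]$, so that
\begin{equation}\label{eq:bound}
|f(a_0,\dots,a_n)|\leq\|f\|_\infty\,\|a_0\|_1\cdots\|a_n\|_1\, .
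\end{equation}
The formula for $df$ remains valid when the arguments lie in $\Prob(X)$.

Let $Y$ be another $\La$-set. An \emph{almost equivariant map} $p$ from $Y$ to
$X$ is a family of maps $p_j\colon Y\to\Prob(X)$, $j\in J$, together with an
ultrafilter $\omega$ on $J$, such that
\[
\lim_\omega\|p_j(gy)-g\,p_j(y)\|_1=0\qquad\text{for all }g\in\La,\ y\in Y .
\]
An equivariant map $Y\to X$, viewed as a constant family, is an example. By
\eqref{eq:bound}, the formula
\[
p^*f(y_0,\dots,y_n)=\lim_\omega f\bigl(p_j(y_0),\dots,p_j(y_n)\bigr)
\]
takes invariant cochains to invariant cochains, and defines a norm
non-increasing chain map $p^*\colon\ca^\bullet(X)^\La\to\ca^\bullet(Y)^\La$.
The first lemma is the usual prism homotopy.

\begin{lemma}\label{lem:prism}
Let $p$ be an almost equivariant map and $b$ an equivariant map from $Y$ to $X$.
For every cocycle $f\in\ca^n(X)^\La$, $n\geq1$, the cocycles $p^*f$ and $b^*f$
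are cohomologous in $\ca^\bullet(Y)^\La$.
\end{lemma}

\begin{proof}
Set
\[
h(y_0,\dots,y_{n-1})=\lim_\omega\sum_{i=0}^{n-1}(-1)^i
f\bigl(b(y_0),\dots,b(y_i),p_j(y_i),\dots,p_j(y_{n-1})\bigr).
\]
By \eqref{eq:bound}, $h$ is bounded and invariant. Now expand
\[
0=\lim_\omega\sum_{i=0}^{n}(-1)^i
df\bigl(b(y_0),\dots,b(y_i),p_j(y_i),\dots,p_j(y_n)\bigr).
\]
The terms omitting $b(y_i)$ or $p_j(y_i)$ telescope to $p^*f-b^*f$, and the
other terms add up to $-dh$. Hence $p^*f-b^*f=dh=d(\alt h)$.
\end{proof}

We come to the main step. In the group ring $\RR[\La]$ we have
$\|ab\|_1\leq\|a\|_1\|b\|_1$, and $\Prob(\La)$ is closed under products. Let
$a\mapsto\check a$ be the linear extension of $g\mapsto g^{-1}$, an isometry that
reverses products, and put
\[
[a,b]=\check a\,b-\check b\,a\, .
\]
This bracket is bilinear, $[a,a]=0$, and for all $a,b,\beta\in\RR[\La]$ we have
\begin{equation}\label{eq:bracket}
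[a\beta,b\beta]=\check\beta\,[a,b]\,\beta\, .
\end{equation}
It controls the values of $1$-cochains. Indeed, if $f\in\ca^1(\La)^\La$, then
$f(a,b)=f(1,\check ab)$ by invariance, and therefore
\begin{equation}\label{eq:degreeone}
2f(a,b)=f(a,b)-f(b,a)=f(1,[a,b])\, .
\end{equation}

\begin{lemma}\label{lem:cesaro}
Given $a,b\in\Prob(\La)$ and $\epsilon>0$, there is $\beta\in\Prob(\La)$ with
$\|[a\beta,b\beta]\|_1\leq\epsilon$.
\end{lemma}

\begin{proof}
Let $q=\check ab\in\Prob(\La)$ and $\beta=(1+q+\dots+q^{N-1})/N$. Since
$[a,b]=q-\check q=[1,q]$, equation \eqref{eq:bracket} gives
\[
[a\beta,b\beta]=[\beta,q\beta]=[\beta,q\beta-\beta]=\tfrac1N\,[\beta,q^N-1]\, ,
\]
which has norm at most $4/N$.
\end{proof}

\begin{prop}\label{prop:average}
Suppose that $\La$ acts on $X$ with amenable stabilizers. Then there is a norm
non-increasing chain map
$A\colon\ca^\bullet(\La)^\La\to\ca^\bullet(X)^\La$ such that:
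\begin{enumerate}
\item $A$ is zero in degree $1$;
\item $o_x^*\circ A$ induces the identity of $\hb^n(\La)$ for all $x\in X$ and
$n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ be the directed set of triples $j=(F,Y,\epsilon)$, where
$F\subseteq\La$ and $Y\subseteq X$ are finite and $\epsilon>0$; a triple gets
larger as $F,Y$ grow and $\epsilon$ decreases. For each $j$ we construct a map
$p_j\colon X\to\Prob(\La)$ such that, for all $g\in F$ and $x,y\in Y$,
\begin{equation}\label{eq:two}
\|p_j(gx)-g\,p_j(x)\|_1\leq\epsilon\, ,\qquad
\|[p_j(x),p_j(y)]\|_1\leq\epsilon\, .
\end{equation}

The first condition can be arranged one orbit at a time. For $x$ in an orbit
$\La z$ choose $s_x\in\La$ with $s_xz=x$. The finitely many elements
$k=s_{gx}^{-1}gs_x$, where $g\in F$ and $x\in Y\cap\La z$, lie in the amenable
stabilizer of $z$. The uniform measure $\rho$ on a suitable F{\o}lner set of this
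stabilizer satisfies $\|\rho-k\rho\|_1\leq\epsilon$ for all of them. So
$p_j(x)=s_x\rho$ satisfies the first condition.

Now multiply all the values of $p_j$ on the right by one measure
$\beta\in\Prob(\La)$. This increases none of the norms in \eqref{eq:two}; for the
brackets, use \eqref{eq:bracket}. By Lemma~\ref{lem:cesaro}, we can choose $\beta$
so that the second condition then holds for any one given pair $(x,y)$. Doing
this for each of the finitely many pairs in $Y\times Y$ in turn, we obtain
\eqref{eq:two}.

Fix an ultrafilter $\omega$ on $J$ containing all the sets
$\{j\mid j\geq j_0\}$. By the first condition in \eqref{eq:two}, $p=(p_j)$ is an
almost equivariant map from $X$ to $\La$, and we set $A=p^*$. The second
condition and \eqref{eq:degreeone} give (1). Finally,
$o_x^*\circ A=(p\circ o_x)^*$, so (2) is Lemma~\ref{lem:prism} applied to
$p\circ o_x$ and the identity of $\La$.
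\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:section}]
Apply Proposition~\ref{prop:average} to $X=\La$. Since $A\,du=d\,Au=0$ for
$u\in\ca^1(\La)^\La$, the assignment $[f]\mapsto Af$ is well defined on
$\hb^2(\La)$. It is a section by (2) with $x=1$. It is isometric because
$\|Af\|_\infty\leq\|f\|_\infty$ for every alternating representative $f$.
\end{proof}

\section{Graphs of Groups: Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

By Bass--Serre theory \cite[\S I.5.3]{Serre}, $\G$ acts on a tree $T$ so that
each edge stabilizer is conjugate to an edge group, hence is amenable. Moreover,
$V(G)$ is identified with a set of representatives for the orbits of vertices,
and the stabilizer of $v\in V(G)$ is $\G_v$. If $G$ has no edges, then $\G$ is
its only vertex group and there is nothing to prove. So we assume that $T$ has
an edge.

Let $E$ be the set of unoriented edges of $T$, and let $E_w\neq\emptyset$ be the
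set of those containing the vertex $w$. Define $r_w\colon E\to E_w$ by letting
$r_w(e)$ be the edge along which the geodesic from $w$ to the midpoint of $e$
starts. These maps have the following properties.
\begin{enumerate}
\item[(a)] $r_{\gamma w}(\gamma e)=\gamma\,r_w(e)$ for every $\gamma\in\G$.
\item[(b)] $r_w$ is the identity on $E_w$, and is constant on $E_{w'}$ for every
vertex $w'\neq w$.
\item[(c)] Given $e_0,e_1,e_2\in E$, there is at most one vertex $w$ such that
$r_w(e_0)$, $r_w(e_1)$, $r_w(e_2)$ are pairwise distinct.
\end{enumerate}
In (b), the constant value is the first edge of the path from $w$ to $w'$. In (c),
the vertex $w$ must be the center of the tripod spanned by the three midpoints.

For $v\in V(G)$, let
$A_v\colon\ca^\bullet(\G_v)^{\G_v}\to\ca^\bullet(E_v)^{\G_v}$ be the map that
Proposition~\ref{prop:average} provides for the action of $\G_v$ on $E_v$. Let
$n\geq1$ and $f=(f_v)\in\bigoplus_{v\in V(G)}\ca^n(\G_v)^{\G_v}$. For every vertex
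$w=\gamma v$ of $T$, with $v\in V(G)$ and $\gamma\in\G$, define
$u_w\in\ca^n(E_w)$ by
\[
u_w(e_0,\dots,e_n)=(A_vf_v)(\gamma^{-1}e_0,\dots,\gamma^{-1}e_n)\, .
\]
As $A_vf_v$ is $\G_v$-invariant, this does not depend on the choice of $\gamma$.
Following \cite[Theorem~4.1]{BBFIPP}, we put
\begin{equation}\label{eq:psi}
\Psi f(e_0,\dots,e_n)=\sum_{w\in V(T)}u_w\bigl(r_w(e_0),\dots,r_w(e_n)\bigr)\, .
\end{equation}

\begin{prop}\label{prop:psi}
For every $n\geq1$, the map $f\mapsto\Psi f$ is linear with values in
$\ca^n(E)^\G$, and
\[
\|\Psi f\|_\infty\leq\max_v\|f_v\|_\infty\, ,\qquad
d\,\Psi f=\Psi\,df\, ,\qquad
\Psi f|_{E_v^{n+1}}=A_vf_v\quad(v\in V(G)).
\]
\end{prop}

\begin{proof}
An alternating cochain vanishes on tuples with a repeated entry. So for
$n\geq2$, by (c), at most one term of \eqref{eq:psi} is non-zero. For $n=1$ every
term is zero, because $A_v$ vanishes in degree $1$. Hence $\Psi f$ is well
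defined, linear in $f$, alternating, and satisfies the norm estimate. It is
$\G$-invariant by (a). Each map $f\mapsto r_w^*u_w$ commutes with $d$ and the sums
are finite at every tuple, so $d\,\Psi f=\Psi\,df$. Finally, by (b), on
$E_v^{n+1}$ the term with $w=v$ equals $A_vf_v$ and all other terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
There are no non-zero bounded homomorphisms to $\RR$, so $\hb^1$ vanishes for
every group and we may take $n\geq2$. Represent $\varphi=(\varphi_v)$ by a family
$f=(f_v)$ of alternating cocycles, choose $e\in E$, and set
\[
\Theta\varphi=[\,o_e^*\,\Psi f\,]\in\hb^n(\G)\, .
\]
Since $\Psi$ is defined and commutes with $d$ in degrees $n-1$ and $n$, this class
does not depend on $f$, and $\Theta$ is linear. By Lemma~\ref{lem:prism}, the
class does not depend on $e$ either.

To compute $\h(i_v)(\Theta\varphi)$ we may therefore take $e\in E_v$. Then
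$\G_ve\subseteq E_v$, so by Proposition~\ref{prop:psi} the restriction of
$o_e^*\Psi f$ to $\G_v$ is $o_e^*A_vf_v$. This cocycle represents $\varphi_v$ by
Proposition~\ref{prop:average}(2). Thus $\h(i_v)(\Theta\varphi)=\varphi_v$, and in
particular $\Theta$ is injective.

Taking the infimum over $f$ in the norm estimate of Proposition~\ref{prop:psi},
and using that restriction does not increase seminorms, we conclude that
\[
\|\Theta\varphi\|_\infty\leq\max_v\|\varphi_v\|_\infty
=\max_v\|\h(i_v)(\Theta\varphi)\|_\infty\leq\|\Theta\varphi\|_\infty\, .
\qedhere
\]
\end{proof}

\begin{rem}
Condition (1) of Proposition~\ref{prop:average} cannot simply be dropped. For a
free product of two groups, $E_v$ is a copy of $\G_v$, and the identity map has
all the other properties required of $A_v$. With that choice, the sum
\eqref{eq:psi} in degree $1$ is one of Rolli's split quasimorphisms
\cite{Rolli}, whose coboundary is in general non-trivial in $\hb^2(\G)$. This is
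the obstruction pointed out in \cite[Remark~4.2]{BBFIPP}.
\end{rem}

\end{document}
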